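\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\oO}{\mathcal O}
\newcommand{\cM}{\overline{\mathcal M}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\bw}{\mathbf w}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\CR}{\mathrm{CR}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\title[Quantum product by a divisor on hypertoric stacks]{Quantum product by a divisor on hypertoric Deligne-Mumford stacks: a short proof}
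\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Jiang and Tseng for the small quantum product by a divisor on a hypertoric Deligne-Mumford stack, with a correction to its exponents. A dimension count on the Lawrence toric stack determines the two-point classes up to rational constants. We find the constants from a section of the dual obstruction bundle which has a single zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Braverman, Maulik and Okounkov \cite{BMO} showed that on a symplectic resolution the quantum part of multiplication by a divisor is a sum of Steinberg correspondences. The sum was made explicit for smooth hypertoric varieties by McBreen and Shenfeld \cite{MS}, and for hypertoric Deligne-Mumford stacks by Jiang and Tseng \cite[Theorem 1.1]{JT}. Both proofs follow one plan. The reduced virtual class is identified with the virtual class of a one-parameter family. The family is perturbed until its curves lie in cotangent bundles of (weighted) projective spaces. These are then treated by virtual localization, with the analysis of broken and unbroken maps from \cite{OP}, \cite{MO}.

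This paper proves the formula for all hypertoric Deligne-Mumford stacks from the basic properties of virtual classes. The proof involves no reduced class, no perturbation, no sum over torus-fixed maps and no mirror theorem.

\subsection{Hypertoric Deligne-Mumford stacks}\label{sec:stacks}
Let $(N,\beta,\theta)$ be a stacky hyperplane arrangement \cite{JT1}. Thus $N$ is a finitely generated abelian group, and $\beta:\zz^m\to N$ has finite cokernel and is given by nontorsion vectors $b_1,\dots,b_m$. Gale duality gives a diagonalizable group $G$, possibly disconnected, with character group $DG(\beta)$, and characters $a_1,\dots,a_m$ which span $DG(\beta)_\qq$. The character $\theta$ lies on no hyperplane spanned by some of the $a_i$. Put $\fg=\Lie G$ and $r=\dim G$.

Let $G$ act on $\cc^{2m}$ by $a_i$ on the coordinate $x_i$ and by $-a_i$ on the coordinate $y_i$. Let $U\subset\cc^{2m}$ be the open set where
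\begin{equation}\label{eq:stable}
\theta\in\mathrm{Cone}\big(\{a_i: x_i\ne0\}\cup\{-a_i:y_i\neq0\}\big)\subset DG(\beta)_\qq .
\end{equation}
The \emph{Lawrence toric stack} is $Y=[U/G]$. Stabilizers on $U$ are finite, so the moment map
$$\mu=\sum_i x_iy_i\,a_i:Y\to\fg^*$$
is smooth. The \emph{hypertoric Deligne-Mumford stack} is $X=\mu^{-1}(0)$. The torus $\bbT=(\cc^\times)^m\times\cc^\times$ acts on both, by the cotangent action and by scaling all $y_i$. Each $x_i$ is a section of an equivariant line bundle $L_i$. The divisors $x_i=0$ and $y_i=0$ have classes $u_i$ and $\hbar-u_i$, and $\mu$ is equivariant if $\fg^*$ is given the weight $\hbar$.

For $g\in G$ put $I(g)=\{i:a_i(g)=1\}$. Call $g$ a \emph{sector} if $U^g\neq\emptyset$, that is, if the $a_i$ with $i\in I(g)$ span $DG(\beta)_\qq$. The sectors, which are the box elements of \cite{JT1}, index the components $Y_g=[U^g/G]$ and $X_g$ of the inertia stacks.

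Degrees of curves lie in $H_2(X,\qq)=\fg_\qq=\ker(\beta\otimes\qq)$, see \cite{HS}. The support of $d\in\fg_\qq$ is $\{i:\langle a_i,d\rangle\ne0\}$, and a \emph{circuit} $S$ is a minimal nonempty support. As the $b_i$ are nontorsion, $|S|\geq2$. Let $\beta_S$ be the primitive cocharacter of $G$ with support $S$ and $\langle\theta,\beta_S\rangle>0$. Whenever a circuit $S$ is fixed, we replace $(x_i,y_i,a_i)$ by $(y_i,-x_i,-a_i)$ for those $i$ with $\langle a_i,\beta_S\rangle<0$. This changes neither $Y$ nor $\mu$, and it makes the weights $w_j=\langle a_j,\beta_S\rangle$, $j\in S$, positive. Put $|\bw_S|=\sum_{j\in S}w_j$.

\subsection{The Steinberg correspondence}\label{sec:gamma}
For $C\subset[m]$ let $K_C=\bigcap_{i\in C}\ker a_i$, and let $Y^C\subset Y$ be the open substack where $x_iy_i\neq0$ for all $i\in C$. The coordinates indexed by $C$ define a smooth map to a torus,
$$\varphi_C:Y^C\to B_C:=(\cc^\times)^{2|C|}/(G/K_C).$$

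Let $S$ be a circuit. We call a pair of sectors $(g_1,g_2)$ \emph{$S$-admissible} if
\begin{enumerate}
\item $g_1g_2=\beta_S(e^{2\pi\ii\kappa})$ for a (unique) rational $\kappa=\kappa(g_1,g_2)\in(0,1]$;
\item $\dim K_C=1$, where $C=I(g_1)\setminus S=I(g_2)\setminus S$.
\end{enumerate}
For such a pair let
$$Z^\circ\subset Y^C_{g_1}\times_{B_C}Y^C_{g_2}$$
be the locus where $y_j=0$ for all $j\in S$ in both factors, and let $Z$ be its closure in $Y_{g_1}\times Y_{g_2}$. The moment map makes $Z$ a family over the root hyperplane $\beta_S^\perp\subset\fg^*$. As in \cite{MS} and \cite{JT}, the general member is generically a fibre product of two weighted projective bundles, and the correspondence on $X$ is its specialization. With $\iota:\{0\}\to\beta_S^\perp$ the inclusion, we set
\begin{equation}\label{eq:gamma}
\Gamma^S_{g_1,g_2}=(-1)^{\rho(g_1,g_2,\kappa)}\,|\pi_0(K_C)|\;\iota^![Z],
\end{equation}
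where for $k\in\kappa+\zz$ the integer $\rho$ is
\begin{equation}\label{eq:rho}
\rho(g_1,g_2,k)=\sum_{j\in S}\big(w_jk-1+\age_{g_1}(-a_j)+\age_{g_2}(-a_j)\big).
\end{equation}
Let $X_0$ be the affinization of $X$. By Proposition \ref{prop:steinberg}, $\Gamma=\Gamma^S_{g_1,g_2}$ is a linear combination of half-dimensional components of the Steinberg stack $X_{g_1}\times_{X_0}X_{g_2}$. It acts on $H^*_{\CR,\bbT}(X)$ by $\Gamma(\alpha)=\mathrm{inv}^*\pr_{2*}(\pr_1^*\alpha\cap\Gamma)$, where $\mathrm{inv}$ is the involution $g\mapsto g^{-1}$ of the inertia stack.

\subsection{Small quantum product}

\begin{thm}\label{thm:main}
For every divisor class $u\in H^2_\bbT(X)$,
$$u\star-=u\cdot-\;+\;\hbar\sum_{S\ \mathrm{circuit}}\langle u,\beta_S\rangle
\sum_{\substack{(g_1,g_2)\\ S\text{-admissible}}}
\frac{Q^{\kappa(g_1,g_2)\beta_S}}{1-(-1)^{|\bw_S|}Q^{\beta_S}}\;\Gamma^S_{g_1,g_2}(-).$$
\end{thm}

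We deduce this from an identity of cycle classes. Let $\cM_{g_1,g_2}(X,d)$ be the stack of genus zero twisted stable maps of degree $d$ with two markings, lying in the sectors $g_1$ and $g_2$. Put $\ev=\ev_1\times\ev_2$.

\begin{thm}\label{thm:cycle}
Suppose that $(g_1,g_2)$ is $S$-admissible and $d=(\kappa+n)\beta_S$ with $n\in\zz_{\geq0}$. Then
$$\ev_*[\cM_{g_1,g_2}(X,d)]^{\virt}=\hbar\,\frac{(-1)^{n|\bw_S|}}{\kappa+n}\,\Gamma^S_{g_1,g_2}.$$
For all other $(g_1,g_2,d)$ with $d\neq0$ the left side is zero.
\end{thm}

\begin{rmk}\label{rmk:compare}
Theorem \ref{thm:main} takes the form of \cite[Theorem 1.1]{JT} as follows. Let $l$ be a common denominator of the numbers $\kappa$ attached to $S$; for $T^*\pp(\bw)$ one can take $l=\mathrm{lcm}(w_j)$. Let $Q^S$ be an $l$-th root of $(-1)^{|\bw_S|}Q^{\beta_S}$, and let $\gamma\in\{0,\dots,l-1\}$ be the residue of $l\kappa$. Our fraction is then a root of unity times
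$$\frac{(Q^S)^{\gamma+l\delta_{\gamma,0}}}{1-(Q^S)^l}.$$
Constant factors, signs included, are a matter of normalizing the correspondences, and we fix them by \eqref{eq:gamma}.

One difference goes beyond normalization. For $T^*\pp(\bw)$ and $g_i=e^{2\pi\ii f_i}$ our rule is $\gamma/l\equiv f_1+f_2$ modulo $\zz$. The rule printed in \cite{JT} requires $\gamma/w_i\equiv f_1$ and $\gamma/w_j\equiv f_2$, and it has to be corrected. For $T^*\pp(1,2)$ and $f_1=f_2=\frac12$ it selects the degrees in $\frac12+\zz$, in which there are no maps by \eqref{eq:monodromy}. See also Example \ref{ex}.
\end{rmk}

\subsection{The method and earlier work}
The proof has two steps. First, the functions $x_iy_i$ and the maps $\varphi_C$ are constant on complete curves in $Y$. This bounds the dimension of the image of $\ev$ by the virtual dimension, with equality only along $Z$. So the two-point class of $Y$ is a multiple of $[Z]$.

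Second, the multiple is an Euler number of a bundle with fibres $\bigoplus_j H^0(\cC,L_j\otimes\omega_\cC)$. A line bundle on a genus zero curve has a unique connection with a simple pole at a given marking. Differentiating the coordinates $x_j$ with these connections gives a section with one zero, a totally ramified cover of a coordinate line. One degenerate case is reduced to this by associativity.

The use of a deformation and of dimension bounds on the Steinberg variety comes from \cite{BMO}. Lemma \ref{lem:fibre} is a form of Konno's description of subregular fibres \cite{Konno}, \cite{MS}. The invariants of $X$ and $Y$ are compared in \cite[\S6]{JT} in order to present the quantum ring, a separate result which we do not treat. Calculating to leading order in $\hbar$ is a device of \cite{OP}. For ordinary projective spaces, Proposition \ref{prop:rankone} is the multiple cover formula of Aspinwall and Morrison \cite{AM} and of Lee, Lin and Wang \cite{LLW}. The idea that it should count a single totally ramified cover belongs to the log-local principle of van Garrel, Graber and Ruddat \cite{GGR}; see \cite{BBG} for weighted projective spaces. Our section realizes that principle directly in the case at hand. None of the results in this paragraph is assumed below.

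\subsection{Outline}
Section \ref{sec:prelim} lists the general facts that we use. The dimension count is in \S\ref{sec:steinberg}. In \S\ref{sec:quantum} we compute the constants, prove the theorems and give an example.

\subsection{Set-up}
The ground field is $\cc$, and $[m]=\{1,\dots,m\}$. For a character $\chi$ and an element $g$ of finite order, $\age_g(\chi)\in[0,1)$ is defined by $\chi(g)=e^{2\pi\ii\age_g(\chi)}$. We write $\cdot$ for the Chen-Ruan product, $\star$ for the small quantum product, $(\ ,\ )$ for the orbifold Poincar\'e pairing, and $\one_g$ for the unit class of a sector. Pullbacks of $L_i$, $x_i$, $y_i$ to a curve keep their names.

Chow groups \cite{Vistoli}, \cite{EG} and cohomology have rational coefficients, so we identify them for a stack, its rigidification and its coarse space. Marked gerbes are not trivialized. With this convention of \cite{AGV}, the two-point invariant $\langle\alpha,\alpha'\rangle_d$ is the integral of $\alpha\otimes\alpha'$ over $\ev_*[\cM]^{\virt}$.

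\section{Preliminaries}\label{sec:prelim}

\subsection{Line bundles on twisted curves}
Let $\cC$ be a genus zero twisted curve with markings $\Sigma_1,\Sigma_2$. The Riemann-Roch formula \cite[\S7.2]{AGV} for a line bundle $L$ reads
\begin{equation}\label{eq:RR}
h^0(L)-h^1(L)=1+\deg L-\age_{\Sigma_1}L-\age_{\Sigma_2}L .
\end{equation}
The right side is an integer for the line bundle attached to any character of $G$. Hence $\cM_{g_1,g_2}(Y,d)$ is empty unless
\begin{equation}\label{eq:monodromy}
g_1g_2=\exp(2\pi\ii\,d).
\end{equation}

\begin{lem}\label{lem:vanish}
If $L$ is nontrivial and has degree $\leq0$ on every component of $\cC$, then $H^0(\cC,L)=0$.
\end{lem}
\begin{proof}
On each component a section vanishes everywhere or nowhere. Since $\cC$ is connected, a nonzero section would trivialize $L$.
\end{proof}

\subsection{Gromov-Witten theory}
All our targets are smooth, with coarse space projective over an affine variety, so evaluation maps are proper. We have $\dim Y=2m-r$ and $c_1(Y)=0$, and the sector $g$ has age $m-|I(g)|$. So $\cM_{g_1,g_2}(Y,d)$ has virtual dimension
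\begin{equation}\label{eq:vdim}
v=|I(g_1)|+|I(g_2)|-r-1 .
\end{equation}
We use the following standard facts, all in genus zero and all valid equivariantly.

\begin{enumerate}
\item[(A)] Let $W\to B$ be a smooth map to a smooth affine variety, and let $b\in B$. Then $\cM(W_b)$ is the fibre of $\cM(W)\to B$ over $b$, and $[\cM(W_b)]^{\virt}=b^![\cM(W)]^{\virt}$.
\item[(B)] Let $V$ be the total space of a vector bundle $\mathcal N$ on $P$. Suppose that $H^0(f^*\mathcal N)=0$ for all $f\in\cM(P)$. Then $\cM(V)=\cM(P)$ and $[\cM(V)]^{\virt}=e(R^1\pi_*f^*\mathcal N)\cap[\cM(P)]^{\virt}$, where $\pi$ is the universal curve.
\item[(C)] The product $\star$ and the pairing $(\ ,\ )$ form a commutative Frobenius algebra, and $\langle u,\alpha,\alpha'\rangle_d=\langle u,d\rangle\langle\alpha,\alpha'\rangle_d$ for $d\ne0$.
\item[(D)] On a toric stack whose coordinates have characters $\chi_i$ and divisor classes $D_i$, two sectors with a common fixed point satisfy
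$$\one_g\cdot\one_h=\prod_i D_i^{\age_g(\chi_i)+\age_h(\chi_i)-\age_{gh}(\chi_i)}\,\one_{gh}.$$
\end{enumerate}
Facts (A) and (B) are instances of the functoriality of virtual classes \cite{BF}, \cite{KKP}; in (A) the obstruction theories are compatible because $H^1(\cC,\oO)=0$. For (C) see \cite{AGV}, \cite{Liu}, and for (D) see \cite{BCS}, \cite{HM}.

\section{Steinberg correspondence}\label{sec:steinberg}

\subsection{The fibres of $\varphi_C$}
The group $G/K_C$ acts freely on $(\cc^\times)^{2|C|}$. So $\dim B_C=2|C|-r+\dim K_C$, and a fibre of $\varphi_C$ is obtained by fixing the coordinates indexed by $C$ and dividing the others by $K_C$.

\begin{lem}\label{lem:fibre}
Suppose that $\dim K_C=1$. Then $\Lie K_C=\cc\beta_S$ for a circuit $S$, and each fibre of $\varphi_C$ is the total space of
$$\bigoplus_{j\in S}L_j^{-1}\oplus\bigoplus_{i\notin S\cup C}(L_i\oplus L_i^{-1})
\quad\text{over}\quad P=[(\cc^S\setminus0)/K_C].$$
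For $i\notin S$ the character $a_i|_{K_C}$ has finite order.
\end{lem}
\begin{proof}
Let $S$ be the support of a generator of $\Lie K_C$. It is disjoint from $C$, so every element of $\fg_\qq$ with support in $S$ lies in $\Lie K_C$. Hence $S$ is a circuit. On $Y^C$ the cone in \eqref{eq:stable} contains the span of $\{a_i\}_{i\in C}$, which is the hyperplane $\beta_S^\perp$. So it contains $\theta$ exactly when $x_j\neq0$ for some $j\in S$. Finally, for $i\notin S$ the character $a_i$ is trivial on the identity component of $K_C$.
\end{proof}

Fix sectors $g_1,g_2$. For $C\subset I(g_1)\cap I(g_2)$, let
$$R_C\subset Y^C_{g_1}\times_{B_C}Y^C_{g_2}$$
be the locus where $x_iy_i=0$ for all $i\notin C$ in both factors. In a fibre of $Y_g^C\to B_C$ these equations leave dimension at most $|I(g)|-|C|-\dim K_C$. Adding $\dim B_C$ to the contributions of the two factors, we get
\begin{equation}\label{eq:count}
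\dim R_C\leq v+1-\dim K_C .
\end{equation}

\subsection{The cycles}

\begin{prop}\label{prop:steinberg}
Let $(g_1,g_2)$ be $S$-admissible. Then $Z$ is irreducible of dimension $v$. The class $\Gamma^S_{g_1,g_2}$ is a rational linear combination of components of $X_{g_1}\times_{X_0}X_{g_2}$ of dimension $\frac12(\dim X_{g_1}+\dim X_{g_2})$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:fibre}, $Z^\circ\to B_C$ is smooth with fibre $P_{g_1}\times P_{g_2}$, where
$$P_g=[(\cc^{S\cap I(g)}\setminus0)/K_C].$$
Here $S\cap I(g)$ is nonempty, since the $a_i$ with $i\in I(g)$ span. This gives the first claim. Regular functions on $Y$ are constant on $P$, so their two pullbacks to $Z$ agree. Also $\langle\mu,\beta_S\rangle=\sum_{j\in S} w_jx_jy_j$ vanishes on $Z$. Thus $\iota^![Z]$ is defined, and it is a class on $X_{g_1}\times_{X_0}X_{g_2}$ of dimension $v+1-r=\frac12(\dim X_{g_1}+\dim X_{g_2})$.

It remains to see that $X_{g_1}\times_{X_0}X_{g_2}$ has no larger component. For any $C$, a function on $B_C$ is a $G$-invariant polynomial divided by a power of $\prod_{i\in C}x_iy_i$. So each point of $X_{g_1}\times_{X_0}X_{g_2}$ lies in some $R_C$, above the locus $\sum_{i\in C}x_iy_ia_i=0$ in $B_C$. That locus has codimension $r-\dim K_C$, which lowers the bound \eqref{eq:count} to $v+1-r$.
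\end{proof}

\subsection{The image of the evaluation map}

\begin{prop}\label{prop:support}
Let $d\neq0$. The image of $\cM_{g_1,g_2}(Y,d)$ under $\ev$ has dimension less than $v$, unless $d=k\beta_S$ for a circuit $S$, the pair $(g_1,g_2)$ is $S$-admissible, and $k\in\kappa+\zz_{\geq0}$. In that case the part of the image outside $Z^\circ$ has dimension less than $v$.
\end{prop}
\begin{proof}
We may assume \eqref{eq:monodromy}. Let $S$ be the support of $d$, and put $C_0=I(g_1)\setminus S=I(g_2)\setminus S$. The functions $x_iy_i$ are constant along a stable map $f$. We sort the maps by the set $C$ of indices for which this constant is nonzero.

For $i\in C$ the section $x_i$ trivializes $L_i$ on the curve. So $C\subset C_0$ and $d\in\Lie K_{C_0}\subset\Lie K_C$. Since $B_C$ is affine, $f$ maps into one fibre of $\varphi_C$, and $\ev(f)\in R_C$. By \eqref{eq:count} we need only consider sets $C$ with $\dim K_C=1$.

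For such $C$, Lemma \ref{lem:fibre} shows that $S$ is a circuit and $d=k\beta_S$. We have $k>0$ because the $L_j$ with $j\in S$ are ample on $P$. Also $\dim K_{C_0}=1$, so $(g_1,g_2)$ is admissible and $k\in\kappa+\zz_{\geq0}$. By Lemma \ref{lem:vanish}, $y_j$ vanishes along $f$ for $j\in S$. If $C=C_0$, this says that $\ev(f)\in Z^\circ$.

Otherwise choose $i\in C_0\setminus C$. Suitable powers of $x_i$ and $y_i$ are functions on the fibre of $\varphi_C$, hence constant along $f$. So $(x_i,y_i)$ at the first marking determines $(x_i,y_i)$ at the second up to finitely many choices. This lowers the bound \eqref{eq:count} to $v-1$.
\end{proof}

\section{Quantum product by divisors}\label{sec:quantum}

\subsection{Connections on twisted curves}
Let $\pi:\cC\to B$ be a family of genus zero twisted curves with dualizing sheaf $\omega$. Let $\Sigma$ be a marking and $L$ a line bundle on $\cC$. Connections are taken relative to $B$, with respect to the derivation $\oO\to\Omega_{\cC/B}\to\omega$.

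\begin{lem}\label{lem:connection}
There is a unique connection $\nabla:L\to L\otimes\omega(\Sigma)$, and it commutes with base change. If a section $s$ of $L$ vanishes on $\Sigma$, then $\nabla s$ is a section of $L\otimes\omega$.
\end{lem}
\begin{proof}
Connections exist \'etale locally and form a torsor under $\omega(\Sigma)$. On each fibre $\oO(-\Sigma)$ has no cohomology, so $R\pi_*\omega(\Sigma)=0$ by Serre duality. Hence the torsor has exactly one section, also after any base change. If $t$ is a local equation of $\Sigma$ and $s=ts'$, then $\nabla s=s'\,dt+t\nabla s'$ has no pole.
\end{proof}

Now let $B$ be a point. A \emph{branch} at an irreducible component $D$ is a connected component of the closure of $\cC\setminus D$.

\begin{lem}\label{lem:flat}
Suppose that $\nabla s=0$ and that $s$ is not identically zero on $D$. Then $s|_D$ has no zeros other than nodes and $\Sigma$. Moreover $\deg L|_{D'}\leq0$ for every branch $D'$ at $D$ which does not contain $\Sigma$.
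\end{lem}
\begin{proof}
For a local generator $e$ of $L$ write $\nabla e=e\otimes\eta$. The residues of $\eta$ do not depend on $e$, and they are opposite on the two sides of a node. At stacky points we divide residues and orders of vanishing by the order of the isotropy group. The residue theorem, applied to $\nabla s'/s'$ for a rational section $s'$, shows that the residues on a component add up to minus the degree of $L$ on it.

If $s=he$ then $dh/h=-\eta$ on $D$. So the order of $s|_D$ at any point is minus the residue there, which gives the first claim. Let $p$ be the node joining $D$ to $D'$, and add up the residues on all components of $D'$. Those at interior nodes cancel, so the residue at $p$ on $D'$ is $-\deg L|_{D'}$. Hence $0\leq\mathrm{ord}_p(s|_D)=-\deg L|_{D'}$.
\end{proof}

\subsection{Calculation in rank one}
In this subsection $K$ is a diagonalizable group with identity component $\cc^\times$ and with $\nu$ components. Let $a_1,\dots,a_n$, $n\geq2$, be characters of $K$ with positive weights $w_1,\dots,w_n$ on $\cc^\times$. Put $P=[(\cc^n\setminus0)/K]$. The Lawrence stack of these data is the total space $V$ of $\bigoplus_jL_j^{-1}$ over $P$. The $j$-th coordinate point $e_j\in P$ has stabilizer $\ker a_j$, of order $\nu w_j$.

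\begin{prop}\label{prop:rankone}
Let $g_1,g_2$ be sectors, and let $k>0$ satisfy $g_1g_2=e^{2\pi\ii k}\in\cc^\times$. Then
$$\ev_*[\cM_{g_1,g_2}(V,k)]^{\virt}=(-1)^{\rho(g_1,g_2,k)}\,\frac{\nu}{k}\,[P_{g_1}\times P_{g_2}].$$
\end{prop}

\begin{proof}
Write $\cM=\cM_{g_1,g_2}(P,k)$. By Lemma \ref{lem:vanish}, Serre duality and \eqref{eq:RR},
$$E=\bigoplus_j\pi_*(L_j\otimes\omega)$$
is a vector bundle on $\cM$ of rank $\rho=\rho(g_1,g_2,k)$, dual to $\bigoplus_jR^1\pi_*L_j^{-1}$. By (B) the virtual class for $V$ is $e(E^\vee)\cap[\cM]^{\virt}$. Its dimension \eqref{eq:vdim} is that of $P_{g_1}\times P_{g_2}$. So there is a rational number $c=c(g_1,g_2,k)$ such that
\begin{equation}\label{eq:c}
\ev_*[\cM_{g_1,g_2}(V,k)]^{\virt}=c\,[P_{g_1}\times P_{g_2}],
\end{equation}
and this also holds equivariantly. After renumbering the coordinates we are in one of two cases.

\medskip
\noindent\emph{Case 1: $1\in I(g_1)$ and $2\in I(g_2)$.}
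We work non-equivariantly. Let $F\subset\cM$ be the substack where $\Sigma_1$ maps to $e_1$ and $\Sigma_2$ maps to $e_2$. Let $[F]^{\virt}$ be the Gysin pullback of $[\cM]^{\virt}$; it has dimension $\rho$. Intersecting \eqref{eq:c} with $e_1\times e_2$ gives
\begin{equation}\label{eq:euler}
\frac{c}{\nu^2w_1w_2}=(-1)^\rho\int_{[F]^{\virt}}e(E).
\end{equation}
Let $\nabla_1,\nabla_2$ denote the connections of Lemma \ref{lem:connection} with pole at $\Sigma_1,\Sigma_2$ respectively. Over $F$ the section $x_j$ vanishes on $\Sigma_1$ for $j\neq1$, and on $\Sigma_2$ for $j\neq2$. Therefore
$$\sigma=(\nabla_2x_1,\ \nabla_1x_2,\ \nabla_2x_3,\ \dots,\ \nabla_2x_n)$$
is a section of $E|_F$.

\smallskip
\emph{A zero of $\sigma$ has smooth domain.} Let $D$ be the component containing $\Sigma_1$. For $j\geq3$ the section $x_j$ is $\nabla_2$-flat and vanishes at $\Sigma_1$, so $x_j|_D=0$ by Lemma \ref{lem:flat}. Suppose that $\cC\neq D$. A branch at $D$ carries at most one marking, so by stability every $L_j$ has positive degree on it. No branch contains $\Sigma_1$, so Lemma \ref{lem:flat} gives $x_2|_D=0$. Thus $D$ is contracted and has at least three special points. Some branch at $D$ then misses $\Sigma_2$, and Lemma \ref{lem:flat} gives $x_1|_D=0$. This is impossible, as the $x_j$ have no common zero.

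\smallskip
\emph{There is one zero, and it is transverse.} A smooth domain $\cC$ is $\pp^1$ with stacky points at $0$ and $\infty$, whose orders are those of $g_1$ and $g_2$. Line bundles on it are classified by their degree and their two ages, subject only to the integrality of \eqref{eq:RR}. So $\cC$ carries a unique $K$-torsor of degree $k$ with monodromies $g_1,g_2$. The marked curve with this torsor has no deformations, and its automorphism group $A$ is an extension of the rotation group $\cc^\times$ by $K$. The locus of smooth domains in $F$ is therefore the base-point-free part of $[W/A]$, where
$$W=H^0(L_1(-\Sigma_2))\oplus H^0(L_2(-\Sigma_1))\oplus\bigoplus_{j\geq3}H^0(L_j(-\Sigma_1-\Sigma_2)).$$
Here $\omega\cong\oO(-\Sigma_1-\Sigma_2)$ and $H^1(L_j\otimes\omega)=0$. It follows that $H^1(L_j)=0$, so the maps are unobstructed, and that $\dim W=\rho+2$. Hence this locus is smooth of dimension $\rho$, and $[F]^{\virt}$ restricts to its fundamental class.

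On $W$ the section $\sigma$ is a linear map to a space of dimension $\rho$. The flat sections of each $L_j$ form a space of dimension at most one, and we saw that $W$ contains no nonzero ones for $j\geq3$. So $\sigma$ is surjective, and its kernel is spanned by flat sections $s_1$ of $L_1$ and $s_2$ of $L_2$. By Lemma \ref{lem:flat}, $s_1$ vanishes exactly at $\Sigma_2$ and $s_2$ exactly at $\Sigma_1$. The zero locus of $\sigma$ in $F$ is thus $[(\cc^\times)^2/A]$. This is smooth, connected and of dimension zero, so it is a single reduced point $f$.

\smallskip
\emph{Automorphisms.} The map $f=(s_1,s_2,0,\dots,0)$ covers the line $\ell=[(\cc^2\setminus0)/K]$ through $e_1$ and $e_2$. The bundle $L_1$ has degree $w_1k$ on $\cC$ and degree $1/(\nu w_2)$ on $\ell$, so $f$ has degree $\nu w_1w_2k$. Over
$$\ell\setminus\{e_1,e_2\}\cong\cc^\times\times B(\ker a_1\cap\ker a_2)$$
it is a connected \'etale cover. This cover is Galois, since the fundamental group of the base is abelian. Its deck transformations act on $\cC\setminus(\Sigma_1\cup\Sigma_2)$ by rotations. They extend uniquely to automorphisms of $f$, because $\cC$ is normal and $\ell$ is separated. So $|\Aut f|=\nu w_1w_2k$. The integral in \eqref{eq:euler} equals $1/|\Aut f|$, and $c=(-1)^\rho\nu/k$.

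\medskip
\noindent\emph{Case 2: $I(g_1)=I(g_2)=\{1\}$.}
Put $g=g_1g_2$. Since $1\in I(g)$ and $n\geq2$, Case 1 applies to the pair $(\mathrm{id},g)$ after renumbering. So it suffices to show that
\begin{equation}\label{eq:reduce}
c(g_1,g_2,k)=(-1)^\epsilon c(\mathrm{id},g,k),\qquad \epsilon=\rho(g_1,g_2,k)-\rho(\mathrm{id},g,k).
\end{equation}
We use the equivariant quantum cohomology of $V$, for the torus $(\cc^\times)^n\times\cc^\times$ of \S\ref{sec:stacks}. Put $\phi=u_2\cdots u_n$. By (C),
\begin{equation}\label{eq:assoc}
(u_1\star\phi,\ \one_{g_1}\star\one_{g_2})=(u_1\star\one_{g_2},\ \one_{g_1}\star\phi).
\end{equation}
The classical products $u_1\cdot\phi$ and $u_1\cdot\one_{g_2}$ vanish. By \eqref{eq:c} their quantum corrections are combinations, with polynomial coefficients, of the classes $[P_h]=\prod_{j\in I(h)}(\hbar-u_j)\one_h$. These are divisible by $\hbar$, because $\prod_{j\in I(h)}u_j\one_h=0$. Invariants of $V$ of positive degree are integrals over proper stacks, so they preserve divisibility by $\hbar$. Modulo $\hbar$ we may therefore replace the second product on each side of \eqref{eq:assoc} by the classical one. Taking the coefficient of $Q^k$ and dividing by $w_1k$, we get
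\begin{equation}\label{eq:modh}
c(\mathrm{id},g,k)\int_P\phi\int_{P_g}\one_{g_1}\cdot\one_{g_2}
\equiv c(g_1,g_2,k)\int_{P_{g_1}}\phi\int_{P_{g_2}}1\pmod\hbar .
\end{equation}

In formula (D) for $\one_{g_1}\cdot\one_{g_2}$ the index $j=1$ contributes nothing. For $j\geq2$ the exponents of $u_j$ and $\hbar-u_j$ add up to $2$ if $j\in I(g)$, and to $1$ otherwise. By \eqref{eq:rho} the exponents of all the $\hbar-u_j$ add up to $\epsilon$. Hence
$$\one_{g_1}\cdot\one_{g_2}\equiv(-1)^\epsilon\,\phi\prod_{j\in I(g)\setminus\{1\}}u_j\;\one_g\pmod\hbar .$$
The last product is the class of $e_1$ in $P_g$, and $\phi$ is the class of $e_1$ in $P$. Moreover $P_{g_1}=P_{g_2}=e_1$. So \eqref{eq:modh} is the equation \eqref{eq:reduce} multiplied by $\phi|_{e_1}/(\nu w_1)^2$. The factor $\phi|_{e_1}$ is the product of the tangent weights of $P$ at $e_1$, which is nonzero modulo $\hbar$. This proves \eqref{eq:reduce}.
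\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:cycle}}
On a stack of dimension at most $v$, the equivariant Chow group in dimension $v$ has the $v$-dimensional components as a basis. By Proposition \ref{prop:support}, the class $\ev_*[\cM_{g_1,g_2}(Y,d)]^{\virt}$ therefore vanishes, unless $(g_1,g_2)$ is $S$-admissible and $d=k\beta_S$ with $k\in\kappa+\zz_{\geq0}$. In that case it equals $c\,[Z]$ for some $c\in\qq$.

To find $c$, put $C=I(g_1)\setminus S$, restrict to the open substack $Y^C$, and apply (A) to $\varphi_C$. This shows that the two-point class of a fibre of $\varphi_C$ is $c\,[P_{g_1}\times P_{g_2}]$. The fibre is described in Lemma \ref{lem:fibre}. For $i\notin S\cup C$, the bundles $L_i^{\pm1}$ have degree zero on each component of the curve, and their ages at the two markings are nonzero and add up to $1$. By Lemma \ref{lem:vanish} and \eqref{eq:RR} they have no cohomology, so by (B) they can be omitted. Proposition \ref{prop:rankone} now gives
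$$c=(-1)^{\rho(g_1,g_2,k)}\,\frac{|\pi_0(K_C)|}{k}.$$

Next apply (A) to $\mu$ and the point $0\in\fg^*$. Gysin maps commute with proper pushforward, so the two-point class of $X$ is zero when that of $Y$ is, and is $c\cdot0^![Z]$ otherwise. Since $Z$ lies over the hyperplane $\beta_S^\perp$, the excess intersection formula \cite[Theorem 6.3]{Fulton} gives
$$0^![Z]=c_1^{\bbT}(\fg^*/\beta_S^\perp)\cap\iota^![Z]=\hbar\,\iota^![Z].$$
As $\rho(g_1,g_2,\kappa+n)=\rho(g_1,g_2,\kappa)+n|\bw_S|$, Theorem \ref{thm:cycle} follows.

By the divisor equation, the coefficient of $Q^d$ in $u\star-$ for $d\ne0$ is $\langle u,d\rangle$ times the sum of the correspondences in Theorem \ref{thm:cycle}. The factor $\langle u,d\rangle=(\kappa+n)\langle u,\beta_S\rangle$ cancels the denominator $\kappa+n$. Summing the geometric series in $n$ gives Theorem \ref{thm:main}. \qed

\begin{example}\label{ex}
Let $P=\pp(1,2)$ and $X=T^*P$. There is one circuit, with $\bw=(1,2)$, and we write $Q$ for $Q^{\beta_S}$. The sectors are $\pm1$, and $P_{-1}=B\mu_2$. All four pairs are admissible. For $\kappa=1$ we have
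$$\Gamma_{1,1}=-[P\times P],\qquad \Gamma_{-1,-1}=[B\mu_2\times B\mu_2],$$
and for $\kappa=\frac12$ we have $\Gamma_{1,-1}=[P\times B\mu_2]$ and its transpose.

Set all equivariant parameters except $\hbar$ to zero, and put $H=u_1$. Then $u_2=2H$, $H\cdot H=0$ and $[P]=\hbar-3H$. Theorem \ref{thm:main} gives $H\star1=H$ and
\begin{align*}
H\star H&=\frac{\hbar}{2(1+Q)}\big(-Q\,[P]+Q^{1/2}\one_{-1}\big),\\
H\star\one_{-1}&=\frac{\hbar}{2(1+Q)}\big(Q^{1/2}[P]+Q\,\one_{-1}\big).
\end{align*}
The characteristic equation of this operator is $4t^3=Q(\hbar-t)(\hbar-2t)^2$. This is the Batyrev relation
$$u_1\star u_2\star u_2=Q\,(\hbar-u_1)\star(\hbar-u_2)\star(\hbar-u_2),$$
which is obtained in \cite[\S6]{JT} from the toric mirror theorem. It gives an independent check of the signs and of the exponents discussed in Remark \ref{rmk:compare}.
\end{example}

\end{document}
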